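\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\Cone}{{\cal C}_1}
\newcommand{\Ctwo}{{\cal C}_2}

\begin{document}

\title{\bf SHARP BOUNDS ON THE STRONG DECAYS OF $Q\bar Q$ MESONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two--body meson decays are treated at once for a class of interactions which includes the Coulomb plus linear, logarithmic and power law potentials. For the lowest state of every $L$, the widths for pseudoscalar emission reduce to two form factors. We prove that, up to an explicit momentum, each lies between the Gaussian and the multipole of the same slope, and that both bounds are attained. Some of the resulting inequalities are violated by the tensor mesons, and this limits the accuracy which a change of potential can achieve.
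\end{abstract}

\section{Introduction}

For more than half a century the strong decays of mesons have been computed by placing a simple operator, of elementary emission or of pair creation type \cite{Micu,GI}, between quark model wave functions. The angular part of this calculation is known in general \cite{Burns}. The radial part is not, and it has to be redone for each model of the meson.

Gobbi, Iachello and Kusnezov \cite{GIK} obtained it in closed form for $L=0$ and $L=1$ mesons in three models: an oscillator, a rigid string and a string of variable length. With two couplings and one size parameter they described 25 widths, typically within a factor of two. Since the three fits were similar, they concluded that the widths hardly depend on the structure of the meson. This conclusion matters, because it is what allows a large deviation to be read as a sign of an exotic state. It has so far rested on examples. Later studies also compare selected wave functions numerically \cite{BG,ZL}, and a recent survey of light meson decays leaves open whether another potential could remove the discrepancies which it finds \cite{Gao}.

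The rigorous results closest to this problem concern the elastic form factor at zero momentum. Jugeau, Le Yaouanc, Oliver and Raynal \cite{JLOR} derived the optimal lower bounds on its derivatives for an arbitrary wave function. They also expressed the expectation that realistic potentials fall between the oscillator and the Coulomb case. For the derivatives at the origin, bounds of that kind can be drawn from the moment inequalities of Common, Martin and Stubbe \cite{CMS}, which build on the theorem of Baumgartner, Grosse and Martin \cite{BGM}. A decay amplitude, however, involves a finite momentum, two different states and a gradient term. We know of no corresponding bounds for it.

Our aim is to supply them, and to use them in two ways:
\begin{description}
\item[(i)] to replace the three models of Ref.~\cite{GIK} by closed expressions which bound the form factors, with the best possible constants, for every $L$ and for every potential of a realistic class;
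\item[(ii)] to find out which disagreements with the data survive any change of the potential.
\end{description}
The main results are statements (I)--(III) of Sect.~2.C. The first of them extends to relativistic kinetic energy and to the pair creation model. We make no new global fit. All numbers below are direct evaluations of closed formulas.

\section{Method of Calculation}

We consider the decays $M\to M'+M''$, where $M$ is the lowest state of orbital angular momentum $L$, $M'$ is a $^1\!S_0$ or $^3\!S_1$ ground state, and $M''$ is a pseudoscalar of momentum $\bm k$.

\subsection*{A. Meson wave function}

We write the space part of the wave function as
\begin{equation}
\psi_{LM}=\cY_{LM}(\bm r)\,f_L(r)\,,\qquad \cY_{LM}=r^LY_{LM}\,,\qquad w_L=-f_L'/f_L\,.
\end{equation}
The subscript $L$ refers to $M$ and the subscript $0$ to $M'$. The two mesons may be bound by different Hamiltonians $H=K+V(r)$.

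A function of $X>0$ is completely monotone if its derivatives alternate in sign, starting from a non--negative function. The following facts are standard \cite{SSV}. These functions are the Laplace transforms of positive measures. They are closed under products and under finite pointwise limits. If $dV/dX$ is completely monotone, so is $e^{-\tau V}$ for $\tau>0$. We use two classes of Hamiltonians.
\begin{description}
\item[$\Cone$:] $K=p^2/2\mu$ or $K=\sum_{i=1,2}(p^2+m_i^2)^{1/2}$, and $dV/d(r^2)$ is completely monotone in $r^2$. The negative part of $V$ has form bound less than 1 relative to $K$. The level considered is a non--degenerate, exponentially decaying bound state.
\item[$\Ctwo$:] $K=p^2/2\mu$, $V$ is not constant, $\Delta V=V''+2V'/r$ is completely monotone in $r^2$, and $Z=\lim_{r\to0}r^2V'$ is finite and non--negative.
\end{description}
The class $\Ctwo$ contains $\ln r$, ${\rm sgn}(p)\,r^p$ with $-1\le p\le2$, the smeared Coulomb potential $-{\rm erf}(\gamma r)/r$, and their positive combinations, in particular $-a/r+br$. Since
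\[
V'/r=Z/r^3+\int_0^1y^2\,\Delta V(ry)\,dy\,,
\]
$\Ctwo$ is contained in $\Cone$. The larger class also allows screened confinement, $1-e^{-\gamma r}$, and an attractive Gaussian hyperfine term.

We need three properties of the wave functions.
\begin{description}
\item[(a)] In $\Cone$ the radial function is a superposition of Gaussians with {\it positive} weights,
\begin{equation}\label{mix}
f_L(r)=\int_0^\infty e^{-tr^2}\,d\sigma_L(t)\,,\qquad d\sigma_L\ge0\,.
\end{equation}
\item[(b)] In $\Ctwo$ one has
\begin{equation}\label{ww}
w_L'\ge0\,,\qquad w_L''\le\frac{2}{L+2}\,w_Lw_L'\,.
\end{equation}
\item[(c)] If both mesons belong to $\Ctwo$, then $(Aw_0+Bw_L)f_0f_L$ has a concave logarithm for all $A,B\ge0$, not both zero.
\end{description}
The first inequality in (\ref{ww}) is the one of Ref.~\cite{BGM}. The second is what allows us to handle the gradient term of the transition operator.

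{\it Proof of (a).} We follow a property of the wave function through the Trotter formula, as Brascamp and Lieb did for log--concavity \cite{BL}. Let ${\cal K}$ be the cone of square integrable functions $\cY_{LM}f$ with $f$ completely monotone in $r^2$. It is closed in $L^2$. Indeed, a convergent sequence has a subsequence converging almost everywhere, and for decreasing convex functions of $r^2$ this implies convergence at every $r>0$.

Put $V_\delta(r)=V(\sqrt{r^2+\delta})$. The function $e^{-\tau V_\delta}$ is bounded and completely monotone in $r^2$, so multiplication by it preserves ${\cal K}$. Both kinetic energies have a completely monotone derivative with respect to $p^2$. Hence $e^{-\tau K}$ is a positive superposition of operators $e^{-up^2}$, and these preserve ${\cal K}$ because
\[
e^{-up^2}\,\cY_{LM}\,e^{-tr^2}=(1+4ut)^{-L-3/2}\,\cY_{LM}\,e^{-tr^2/(1+4ut)}\,.
\]
By the Trotter formula, $e^{-\tau(K+V_\delta)}$ preserves ${\cal K}$. As $\delta\to0$, $V_\delta$ decreases to $V$, and by monotone convergence of forms these operators tend strongly to $e^{-\tau H}$ \cite{RS}. As $\tau\to\infty$, $e^{-\tau(H-E_L)}$ tends, in the sector $LM$, to the projector on $\psi_{LM}$. The functions $\cY_{LM}e^{-tr^2}$ span this sector, so one of them has a non--zero projection. A multiple of $\psi_{LM}$ therefore lies in ${\cal K}$.

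{\it Proof of (b).} We use an elementary remark twice. Let $J(r)$ vanish at $r=0$ and $r=\infty$, and let $J'$ be a positive function times $S(r)$. If $S$ is non--decreasing on every interval where $J>0$, then $J\le0$ everywhere. For on a maximal such interval $J'$ must be positive at some point. It then stays positive, and $J$ cannot return to zero.

Drop the subscript $L$ and put $d=2L+2$, $U=2\mu V$, $y=w'$. The radial equation is
\begin{equation}\label{ric}
y+\frac{d\,w}{r}-w^2=2\mu E-U\,.
\end{equation}
By (a), $w$ is positive and $w/r$ is non--increasing. Near the origin $w$ is bounded, $U=O(1/r)$ and $U'=O(1/r^2)$, so that $y=O(1/r)$ and $y'=O(1/r^2)$. At infinity $w$, $y$ and $y'$ grow at most as powers, while $f$ decays exponentially. The two functions $J$ below thus vanish at both ends.

Differentiating (\ref{ric}) once gives
\[
(-r^df^2y)'=r^{d-2}f^2S\,,\qquad S=r^2U'-d\,w\,,\qquad S'=r^2\Delta U-d\,y\,.
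\]
Where $y<0$ one has $S'>0$. The remark gives $y\ge0$.

Differentiating (\ref{ric}), multiplying by $r^2$ and differentiating again gives
\[
y''+\Bigl(\frac{d+2}{r}-2w\Bigr)y'-\frac{4wy}{r}-2y^2=-\Delta U\,.
\]
With $c=4/(d+2)=2/(L+2)$ this can be rewritten as
\begin{equation}
\bigl[r^{d+2}f^{2-c}(y'-cwy)\bigr]'=r^{d+2}f^{2-c}\bigl[(2-c)(y^2+cw^2y)-\Delta U\bigr]\,.
\end{equation}
Where $y'>cwy$, the non--negative functions $y$ and $w$ are non--decreasing, and so is $-\Delta U$. The remark gives $y'\le cwy$.

{\it Proof of (c).} Put $W=Aw_0+Bw_L$. By (b),
\[
W''\le Aw_0w_0'+Bw_Lw_L'\le W(w_0'+w_L')\,.
\]
Hence $(\ln Wf_0f_L)''\le W''/W-w_0'-w_L'\le0$.

\subsection*{B. Form of the transition operator}

We keep the operator of Ref.~\cite{GIK}. Apart from a flavor matrix, it reads
\begin{equation}\label{op}
{\cal H}=\bm\sigma\cdot(g\bm k+h\bm p)\,e^{i\bm q\cdot\bm r}\,,\qquad \bm q=\nu\bm k\,,
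\end{equation}
where $\nu$ is a ratio of quark masses, equal to $1/2$ for equal masses. The sign of the exponent is chosen so that Table III of Ref.~\cite{GIK} is reproduced with the same $g$ and $h$. We assume
\begin{equation}\label{gh}
g>0\,,\qquad g+\nu h>0\,.
\end{equation}
This holds for the oscillator fit of Ref.~\cite{GIK}, $g=2.87$ fm and $h=-0.79$ fm, and for all $h\ge0$.

Put $\rho=f_0f_L$ and define
\begin{equation}
\cJ_\ell[u]=\int_0^\infty u(r)\,j_\ell(qr)\,r^{\ell+1}dr\,.
\end{equation}
Let the gradient in (\ref{op}) act on the final state, and write the resulting factor $i\bm r$ as $\nabla_q$. The space matrix element becomes
\[
\bm A=\sqrt{4\pi}\,i^L\Bigl\{g\bm k\,Y_{LM}(\hat k)\,\cJ_L[r\rho]-h\nabla_q\bigl(Y_{LM}(\hat q)\,\cJ_L[w_0\rho]\bigr)\Bigr\}\,.
\]
The recurrence relations of the Bessel functions give $(q^{-L}\cJ_L[u])'=-q^{-L}\cJ_{L+1}[u]$ and $q\cJ_L[r\rho]=\cJ_{L+1}[-\rho']$. Therefore
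\begin{equation}\label{amp}
\bm A=\sqrt{4\pi}\,i^L\bigl\{F\,\hat{\bm k}\,Y_{LM}(\hat k)-G\,k^{1-L}\nabla_k\cY_{LM}(\bm k)\bigr\}\,,
\end{equation}
with
\begin{equation}\label{FG}
F=\frac1\nu\,\cJ_{L+1}\bigl[\{(g+\nu h)w_0+gw_L\}\rho\bigr]\,,\qquad
G=\frac hq\,\cJ_L[w_0\rho]\,.
\end{equation}
For $L=0$ the function $G$ does not enter.

Couple the spin of the active quark and $L$ to $j=L\pm\frac12$. On $k^L$ times a spinor harmonic, $\bm\sigma\cdot\nabla_k$ gives zero for the upper sign, and acts as $(2L+1)\,\bm\sigma\cdot\hat{\bm k}/k$ for the lower sign. The amplitudes in the partial waves $L+1$ and $L-1$ are thus $F$ and $F_-=F-(2L+1)G$. In the normalization of Ref.~\cite{GIK},
\begin{equation}\label{width}
\Gamma=\frac{3k}{16\pi}\,\chi\,{\cal N}\,\bigl[C_+F^2+C_-F_-^2\bigr]\,.
\end{equation}
Here $\chi=E_{M'}/m_M$, and ${\cal N}$ is the flavor factor, equal to 1 for $K^{*0}\to K^+\pi^-$. The $C_\pm$ of Table I are products of the usual probabilities for passing from $LS$ to $jj$ coupling in the initial and final states; this angular structure is well known \cite{GI,Burns}. If quark and antiquark contribute with different $\nu$, their amplitudes are added before squaring.

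Up to phases, the five form factors of Ref.~\cite{GIK} are $F_1=F$ for $L=0$ and, for $L=1$,
\[
F_2^2=2F^2+F_-^2\,,\qquad F_3^2=F^2+2F_-^2\,,\qquad F_4=\sqrt2\,F\,,\qquad F_5=F_-\,.
\]

\subsection*{C. Form factors}

We remove the threshold behavior by writing $F\propto q^{L+1}\Phi_F$ and $G\propto q^{L-1}\Phi_G$, with $\Phi(0)=1$. For either form factor, let $\bar s=-d\Phi/d(q^2)$ at $q=0$ be the slope, and put $x=\bar sq^2$. We set $\ell=L+1$ for $F$ and $\ell=L$ for $G$. Under the assumption (\ref{gh}) the following statements hold.
\begin{description}
\item[(I) Both mesons in $\Cone$:] $F>0$ for all $k>0$, and $G$ has the sign of $h$. Each $\Phi$ is an average over a probability distribution on $s>0$,
\begin{equation}\label{cm}
\Phi=\bra e^{-sq^2}\ket\,.
\end{equation}
Hence $\ln\Phi$ is decreasing and convex in $q^2$, and $\Phi\ge e^{-x}$ for all $x$.

\item[(II) Both mesons in $\Ctwo$:] for $x\le6/(2\ell+3)$,
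\begin{equation}\label{main}
e^{-x}\le\Phi\le\Bigl(1+\frac{x}{\ell+1}\Bigr)^{-\ell-1}\,.
\end{equation}
The oscillator attains the lower bound and the Coulomb potential the upper bound. For all $x$ one has
\begin{equation}\label{all}
\Phi\le\epsilon+(1-\epsilon)\,e^{-x/(1-\epsilon)}\,,\qquad\epsilon=\frac1{\ell+2}\,.
\end{equation}

\item[(III) The same Hamiltonian in $\Ctwo$, $L\ge1$:] define a size parameter by $\alpha^2=L/[\mu(E_L-E_0)]$, and let $a=\int\rho\,r^{2L+2}dr/(2L+1)!!$. There are numbers $\theta$, $\theta'$, depending only on the Hamiltonian and on $L$, with
\begin{equation}\label{theta}
\frac12\le\theta,\theta'\le\frac{L+1}{L+2}\,,
\end{equation}
such that
\begin{align}
F&=a\,(g+\nu h\theta)\,k\,q^L\,\Phi_F\,,&
\bar s_F&=\kappa\,\frac{\alpha^2}{4}\Bigl[1+\frac{L+2}{L}(2\theta-1)\Bigr]\,,\label{F3}\\
G&=a\,\frac{h}{\alpha^2}\,q^{L-1}\,\Phi_G\,,&
\bar s_G&=\frac{\theta\alpha^2}{2}\,,\label{G3}
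\end{align}
where $\kappa=(g+\nu h\theta')/(g+\nu h\theta)$. The two ends of (\ref{theta}) are attained by the oscillator and by the Coulomb potential.
\end{description}

The $U(3)$ form factors of Ref.~\cite{GIK} are the case $\theta=\theta'=1/2$, $\Phi=e^{-x}$.

For $L=0$ and identical wave functions, $\Phi_F$ is the elastic form factor and $x=q^2\bra r^2\ket/6$. Then (\ref{main}) places it between the Gaussian and the dipole for $x\le6/5$, which proves the expectation of Ref.~\cite{JLOR} at finite momentum. The curvature $\Phi''(0)/\Phi'(0)^2$, with derivatives taken in $q^2$, lies between $1$ and $3/2$. The bound for a general wave function is $3/5$ from below \cite{JLOR}. At $h=0$ the two string models of Ref.~\cite{GIK} have curvatures $3/5$ and $2$, so neither comes from a potential in $\Ctwo$.

{\it Proof of (I).} By (\ref{mix}) and (\ref{gh}), each function $u$ to which $\cJ_\ell$ is applied in (\ref{FG}) is a positive superposition of functions $re^{-tr^2}$. Since
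\[
\cJ_\ell[re^{-tr^2}]=\frac{\sqrt\pi\,q^\ell}{2^{\ell+2}\,t^{\ell+3/2}}\,e^{-q^2/4t}\,,
\]
we obtain the signs and (\ref{cm}), with $s=1/4t$. Convexity of $\ln\Phi$ is H\"older's inequality, and the lower bound is Jensen's.

{\it Proof of (II).} Let $P(r)$ be the probability density proportional to $u\,r^{2\ell+1}$, and put $B_\ell(z^2)=(2\ell+1)!!\,j_\ell(z)/z^\ell$. Then $\Phi=\int P(r)B_\ell(q^2r^2)\,dr$. Comparing the Taylor series with that of (\ref{cm}),
\begin{equation}\label{mom}
\bar s=\frac{\bra r^2\ket_P}{2(2\ell+3)}\,,\qquad
\bra s^2\ket=\frac{\bra r^4\ket_P}{4(2\ell+3)(2\ell+5)}\,.
\end{equation}
For the oscillator, $u\propto re^{-tr^2}$ and $\Phi=e^{-x}$. For the Coulomb potential, $w_0$ and $w_L$ are constant and $u\propto e^{-\gamma r}$. Then $\Phi=(1+q^2/\gamma^2)^{-\ell-1}$, which is the right side of (\ref{main}).

In general $\ln u$ is concave, by (c). We use a crossing argument of the type of Ref.~\cite{KN}. Let $P_0\propto r^{2\ell+1}e^{-\gamma r}$ have the same $\bra r^2\ket$ as $P$, and suppose $P\ne P_0$. Since $\ln(P/P_0)$ is concave, $P\ge P_0$ precisely on an interval $[r_1,r_2]$. We have $0<r_1<r_2<\infty$, because a single change of sign is incompatible with two equal moments. By Jensen's inequality,
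\[
\ln\frac{P}{P_0}\Big|_{r=\bra r\ket_P}\ge\int P\ln\frac{P}{P_0}\,dr\ge0\,,
\]
so that $r_1\le\bra r\ket_P$. Putting $X_i=q^2r_i^2$, we get
\[
X_1\le q^2\bra r^2\ket_P=2(2\ell+3)\,x\le12\,.
\]
We show below that, for $X_1\le12$,
\begin{equation}\label{chord}
D(X)=\frac{B_\ell(X)-B_\ell(X_1)}{X-X_1}\quad\hbox{is non--decreasing for all }X\ge0\,.
\end{equation}
Subtract from $B_\ell$ the straight line which meets it at $X_1$ and $X_2$. The remainder is $(X-X_1)[D(X)-D(X_2)]$, and its sign is everywhere opposite to that of $P-P_0$. The straight line has the same average in $P$ and $P_0$. Hence $\int(P-P_0)B_\ell\,dr\le0$, which is (\ref{main}).

It suffices to prove (\ref{chord}) for $\ell=1$. Indeed, for $\ell>1$ Sonine's integral expresses $B_\ell(X)$ as an average of $B_1(y^2X)$ over $0<y<1$, with weight proportional to $y^4(1-y^2)^{\ell-2}$. For $\ell=1$, $D'(X)$ has the sign of $B_1(X_1)-T(X)$, where, with $X=z^2$,
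\[
T(X)=B_1(X)+(X_1-X)B_1'(X)=\frac{3j_1(z)}{z}+\frac32\Bigl(1-\frac{X_1}{z^2}\Bigr)j_2(z)\,.
\]
One has $T(X_1)=B_1(X_1)$ and $T'=\frac34(X_1-X)\,j_3(z)/z^3$. The first two positive zeros of $j_3$ are $6.99$ and $10.42$. Up to the first zero, therefore, $T\le B_1(X_1)$. From the first zero to $z=10$, $T$ increases. For $z\ge10$ the explicit forms of $j_1$ and $j_2$ give $|j_1|,|j_2|\le1.02/z$, and so $T<0.19$. Since $B_1$ decreases on $[0,12]$, we have $B_1(X_1)\ge B_1(12)>0.21$. This proves (\ref{chord}).

For (\ref{all}) we use the theorem that, if $\ln u$ is concave on $r>0$, then
\begin{equation}\label{mellin}
\ln\Bigl[\frac1{\Gamma(n+1)}\int_0^\infty u\,r^n\,dr\Bigr]\quad\hbox{is concave in }n
\end{equation}
(see Ref.~\cite{CMS}). Together with (\ref{mom}) it gives $\bra s^2\ket\le\bar s^2(\ell+2)/(\ell+1)=\bar s^2/(1-\epsilon)$. We now apply the two--moment argument of Bennett \cite{Ben}. For $v\ge0$, $e^{-v}$ lies below the parabola which meets it at $v=0$ and touches it at $v_0=x/(1-\epsilon)$, and this parabola is convex. Its average for $v=sq^2$ is therefore at most its average for weights $\epsilon$ at $0$ and $1-\epsilon$ at $v_0$. The latter average is the right side of (\ref{all}).

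{\it Proof of (III).} Relations between level spacings and radii go back to Ref.~\cite{BM}; we need one for the product $\rho$. Subtracting the two equations (\ref{ric}) eliminates the potential:
\[
[(w_L-w_0)\rho]'+\frac{(2L+2)w_L-2w_0}{r}\,\rho=\frac{2L}{\alpha^2}\,\rho\,.
\]
For $n\ge3$ define
\[
I_n=\int\rho\,r^ndr\,,\qquad
R_n=\frac{I_n}{(n-1)I_{n-2}}\,,\qquad
\theta_n=\frac{\int w_0\rho\,r^{n-1}dr}{(n-1)I_{n-2}}\,.
\]
Multiply the equation by $r^n$, integrate, and use $\int(w_0+w_L)\rho\,r^{n-1}dr=(n-1)I_{n-2}$. This gives
\begin{equation}\label{id}
\frac{2L}{\alpha^2}\,R_n=L+(n-L-2)(2\theta_n-1)\,.
\end{equation}
In particular, $R_{L+2}=\alpha^2/2$.

By (a), $\rho=\int e^{-tr^2}d\tau$ with $d\tau\ge0$. Hence $2R_n=\int t^{-(n+1)/2}d\tau\big/\int t^{-(n-1)/2}d\tau$, which is non--decreasing in $n$. By (b) and (\ref{mellin}), $R_n/n$ is non--increasing. For $n>L+2$ the left side of (\ref{id}) thus lies between $L$ and $Ln/(L+2)$, that is,
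\[
\frac12\le\theta_n\le\frac{L+1}{L+2}\,.
\]
The lower value is taken by the oscillator, for which $w_0=w_L$. The upper value is taken by the Coulomb potential, for which $w_0=(L+1)w_L$.

Set $\theta=\theta_{2L+4}$ and $\theta'=\theta_{2L+6}$. The function $u$ which enters $F$ has the moments
\[
\int u\,r^{n-1}dr=(g+\nu h\theta_n)(n-1)I_{n-2}\,.
\]
This gives the threshold value in (\ref{F3}) and, by (\ref{mom}), $\bar s_F=\kappa R_{2L+4}/2$. Eq.~(\ref{id}) with $n=2L+4$ completes (\ref{F3}). With $n=2L+2$ it gives $\int w_0\rho\,r^{2L+1}dr=I_{2L+2}/\alpha^2$, and (\ref{G3}) follows from (\ref{mom}).

\subsection*{D. Pair creation}

In the $^3\!P_0$ model \cite{Micu,BG} each diagram has the space part
\[
\bm A=\int d^3p\;\phi'(\bm p+\lambda_1\bm k)\,\phi''(\bm p+\lambda_2\bm k)\,\phi_{LM}(\bm p+\bm k)\;\bm p\,,
\]
where $0<\lambda_i<1$ are mass ratios. Let the three mesons belong to $\Cone$. By (a), their momentum wave functions are, up to phases, positive superpositions of $e^{-t_1p^2}$, $e^{-t_2p^2}$ and $\cY_{LM}e^{-t_3p^2}$. Put
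\[
\Sigma=t_1+t_2+t_3\,,\quad
\xi=\frac{\lambda_1t_1+\lambda_2t_2+t_3}{\Sigma}\,,\quad
s=\lambda_1^2t_1+\lambda_2^2t_2+t_3-\Sigma\xi^2\ge0\,.
\]
Since $\cY_{LM}$ is harmonic, one term of the superposition contributes
\[
-\Bigl(\frac\pi\Sigma\Bigr)^{3/2}(1-\xi)^{L-1}e^{-sk^2}
\Bigl\{\xi(1-\xi)\,\bm k\,\cY_{LM}(\bm k)-\frac{1}{2\Sigma}\nabla\cY_{LM}(\bm k)\Bigr\}\,.
\]
This has the form (\ref{amp}), with $0<\xi<1$. Statement (I) therefore holds for pair creation, with $k$ in place of $q$ and with $F$ and $G$ of the same sign.

For equal quark masses and three mesons in $\Ctwo$ there is also an upper bound. Without the factor $\xi$, $F$ is the form factor (\ref{FG}) at $h=0$, $\nu=1/2$, with $f_0$ replaced by the convolution of the two final wave functions. The convolution is log--concave by the theorem of Pr\'ekopa \cite{BL}. Then (\ref{mellin}) gives $\bra s^2\ket/\bar s^2=R_{2L+6}/R_{2L+4}\le(L+3)/(L+2)$, or
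\[
1-\frac{\bar s^2}{\bra s^2\ket}=\min_v\,\bra(1-vs)^2\ket\le\frac1{L+3}\,.
\]
Restoring the weight $\xi$, which lies between $1/2$ and $1$, at most doubles this minimum. Hence $\Phi_F$ obeys (\ref{all}) with $\epsilon=2/(L+3)$. We do not claim that this constant is optimal.

\section{Analysis of Experimental Data}

We treat all mesons as narrow, as in Ref.~\cite{GIK}. The data are taken from Ref.~\cite{PDG} and from the compilation in Ref.~\cite{Gao}.

\subsection*{A. Decays of $L=0,1$ mesons and model dependence}

The ratio of the two bounds in (\ref{main}) is at most $\exp[x^2/(2\ell+2)]$. Take the slope of the oscillator fit of Ref.~\cite{GIK}, $\bar s=\alpha^2/4$ with $\alpha=0.49$ fm. The 25 decays considered there have $x\le0.10$ for $\ell=1$ and $x\le0.22$ for $\ell=2$, well inside the range of (\ref{main}). Once the threshold value and the slope are given, every $F$ and $G$ in these decays is therefore fixed to within $0.3\%$ for $\ell=1$ and $0.9\%$ for $\ell=2$, for all potentials in $\Ctwo$.

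The same holds for the higher states, which were not treated in Ref.~\cite{GIK}. With the same slope, $\rho_3(1690)\to\pi\pi$ has $x=0.27$ and $f_4(2050)\to\pi\pi$ has $x=0.39$. The bounds differ by about $0.9\%$ and $1.5\%$.

\subsection*{B. Decay of $b_1(1235)$ and the sign of $h$}

For $b_1\to\omega\pi$, Eq.~(\ref{amp}) gives the amplitude $F-G$ for a longitudinal $\omega$ and $-G$ for each transverse one. The longitudinal fraction and the ratio of partial waves are
\begin{equation}
P_\parallel=\frac{(F-G)^2}{(F-G)^2+2G^2}\,,\qquad\frac DS=\frac{\sqrt2\,F}{3G-F}\,.
\end{equation}
If $h\le0$, statement (I) gives $P_\parallel\ge1/3$ for every pair of wave functions in $\Cone$. The oscillator parameters of Ref.~\cite{GIK} give $P_\parallel=0.72$. The measured value $D/S=+0.277\pm0.027$ corresponds instead to
\[
F/G=0.49\pm0.04\,,\qquad P_\parallel=0.11\pm0.02\,.
\]
Particular wave functions are known to give the observed sign of $D/S$, both with pair creation and with pion emission \cite{ABS}. What (I) adds is that, under (\ref{gh}), the negative $h$ of Ref.~\cite{GIK} cannot be rescued by any potential in $\Cone$.

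Statement (III) determines $h/g$ almost independently of the potential. It gives
\[
\frac FG=\nu k^2\alpha^2\Bigl(\frac gh+\nu\theta\Bigr)\frac{\Phi_F}{\Phi_G}\,.
\]
For $k=1.77\ {\rm fm}^{-1}$ and $\alpha=0.49$ fm one has $\nu k^2\alpha^2=0.376$. For $h>0$ one has $3/4\le\kappa\le4/3$, and (\ref{main})--(\ref{G3}) confine $\Phi_F/\Phi_G$ between $0.93$ and $1.02$. At this value of $\alpha$,
\begin{equation}
h/g=1.0\pm0.2\,,
\end{equation}
where the interval covers both the experimental error and the whole of $\Ctwo$. The value in Ref.~\cite{GIK} is $-0.28$.

\subsection*{C. Decays of $a_2(1320)$, $f_2(1270)$ and limits of accuracy}

Consider the four decays of Table II, and put $\gamma=\Gamma/(\chi k^5)$. Let $\cos\varphi$ and $\sin\varphi$ be the non--strange components of $\eta$ and $\eta'$, and let $\cos\delta$ be that of $f_2$. By (\ref{width}), $\gamma$ is a common constant times $\Phi_F^2$ times
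\[
\cos^2\!\varphi\quad(\eta\pi)\,,\qquad\sin^2\!\varphi\quad(\eta'\pi)\,,\qquad
3\quad(\rho\pi)\,,\qquad\tfrac32\cos^2\!\delta\quad(\pi\pi)\,.
\]

Suppose first that $a_2$ and $f_2$ have a common radial function, and that $\pi$, $\eta$ and $\eta'$ have a common non--strange radial function. The $\pi\pi$ mode has the largest momentum, and $\Phi_F$ decreases. Hence
\begin{equation}\label{in1}
\tfrac23\,\gamma_{\pi\pi}\le\gamma_{\eta\pi}+\gamma_{\eta'\pi}\,.
\end{equation}
No coupling, size or mixing angle appears here. Experimentally, the left side exceeds the right side by a factor $2.2\pm0.2$.

Suppose next that $\rho$, $\eta$ and $\eta'$ have a common radial function. The $\rho\pi$ momentum lies between the other two: $k_\rho^2=\zeta k_{\eta'}^2+(1-\zeta)k_\eta^2$, with $\zeta=0.554$. Convexity of $\ln\Phi_F$ gives
\begin{equation}\label{in2}
\tfrac13\,\gamma_{\rho\pi}\le
\Bigl(\frac{\gamma_{\eta'\pi}}{\sin^2\!\varphi}\Bigr)^{\zeta}
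\Bigl(\frac{\gamma_{\eta\pi}}{\cos^2\!\varphi}\Bigr)^{1-\zeta}\,.
\end{equation}
In the units of Table II the left side is about 3000. The right side is below 1200 for all $30^\circ\le\varphi\le60^\circ$. The inequality is violated by a factor of at least $2.5$.

Both sides of each inequality are homogeneous of degree one in the widths. If all calculated widths were within a factor $R$ of the measured ones, the violation could not exceed $R^2$. With the central values of the data, (\ref{in1}) requires $R\ge1.48$ and (\ref{in2}) requires $R\ge1.58$. Ref.~\cite{GIK} uses common radial functions within each multiplet. In that framework, no Hamiltonian in $\Cone$ and no couplings obeying (\ref{gh}) can bring all these widths much closer to experiment than the factor of two found there.

By Sect.~2.D the same inequalities hold for pair creation. If $\chi$ is replaced by the usual factor $E_{M'}E_{M''}/m_M$, they are violated by factors $1.5$ and $2.3$. This answers part of the question left open in Ref.~\cite{Gao}. A different potential in $\Cone$ cannot remove these discrepancies unless it gives different radial functions to the mesons compared, as a hyperfine force does for $\rho$ and $\eta$.

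\section{Predictions}

Statement (I) also gives results on unmeasured modes which need no fit.

\subsection*{A. Decays of $\rho_3(1690)$ and missing modes}

Since $F$ has no zeros, an allowed decay of the lowest $^3\!L_{L+1}$, $^1\!L_L$ or $^3\!L_L$ state into the channels of Table I cannot vanish through the radial integral. Unlike the case of radial excitations \cite{ZL}, the absence of such a mode needs another explanation, for example interference between flavor amplitudes.

More quantitatively, let two modes be governed by the same $\Phi_F$, with $q_1<q_2$. Then (I) gives
\begin{equation}
1\le\frac{\Phi_F(q_1)}{\Phi_F(q_2)}\le\exp[\bar s_F(q_2^2-q_1^2)]\,.
\end{equation}
As an example, take $\rho_3\to\rho\eta$ and $\rho_3\to\omega\pi$, with an ideally mixed $\omega$ having the radial function of the $\rho$. The momenta are 520 and 654 MeV, and $\chi=0.553$ and $0.604$. Both modes have a recoiling vector meson, so the discrepancy (\ref{in2}) does not enter. Eq.~(\ref{width}) with $L=2$ gives
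\begin{equation}
0.18\cos^2\!\varphi\le\frac{\Gamma(\rho_3\to\rho\eta)}{\Gamma(\rho_3\to\omega\pi)}\le0.25\cos^2\!\varphi\,.
\end{equation}
The lower bound holds in all of $\Cone$. The upper bound assumes in addition that $\bar s_F\le0.15\ {\rm fm}^2$, which is $2.5$ times the oscillator slope of Ref.~\cite{GIK}.

\section{Conclusions}

The decay widths of Ref.~\cite{GIK}, obtained for $L\le1$ in three models, have been extended to every $L$ and to every potential in $\Ctwo$. The weak dependence on hadronic structure observed there is now a theorem, Eq.~(\ref{main}), whose bounds cannot be improved. The level spacing fixes the relative strength and the slopes of the two form factors, within the limits (\ref{theta}). Positivity and logarithmic convexity hold more widely, for relativistic kinetic energy and for pair creation. They show that the sign of $h$ in Ref.~\cite{GIK} must be reversed, and that the deviations in the tensor meson decays cannot be removed by a change of the common radial functions.

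Some questions remain open. We have not bounded the overall constant $a$ of each multiplet, so absolute widths still require it as an input. Radial excitations, tensor mixing and momentum dependent potentials, such as those of Ref.~\cite{GI}, lie outside the present treatment. It would also be of interest to know whether the sharp upper bound (\ref{main}) holds for pair creation.

\section*{Table Captions}
\begin{description}
\item[Table I] Coefficients in Eq.~(\ref{width}). The transitions $^1\!L_L\to{}^1\!S_0$ and $^3\!L_L\to{}^1\!S_0$ are forbidden.
\item[Table II] Data for Sect.~3.C. $\Gamma$ and $k$ are in MeV, and $\gamma$ is in MeV/GeV$^5$. The column $\gamma'$ is $\gamma$ with $\chi$ replaced by $\chi'=E_{M'}E_{M''}/m_M$, in GeV. As usual, the $3\pi$ width of the $a_2$ is attributed to $\rho\pi$.
\end{description}

\begin{center}
{\bf Table I}\\[6pt]
\renewcommand{\arraystretch}{1.3}
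\begin{tabular}{lcc}
\hline\hline
$M\to M'$ & $C_+$ & $C_-$\\ \hline
$^3\!L_{L+1}\to{}^1\!S_0$ & $(L+1)/(2L+3)$ & 0\\
$^3\!L_{L+1}\to{}^3\!S_1$ & $(L+2)/(2L+3)$ & 0\\
$^1\!L_{L}\to{}^3\!S_1$ & $(L+1)/(2L+1)$ & $L/(2L+1)$\\
$^3\!L_{L}\to{}^3\!S_1$ & $L/(2L+1)$ & $(L+1)/(2L+1)$\\
$^3\!L_{L-1}\to{}^1\!S_0$ & 0 & $L/(2L-1)$\\
$^3\!L_{L-1}\to{}^3\!S_1$ & 0 & $(L-1)/(2L-1)$\\ \hline
\end{tabular}
\end{center}

\begin{center}
{\bf Table II}\\[6pt]
\begin{tabular}{lrrrrrr}
\hline\hline
Decay & $\Gamma_{\rm exp}$ & $k$ & $\chi$ & $\gamma$ & $\chi'$ & $\gamma'$\\ \hline
$a_2\to\eta'\pi$ & $0.59\pm0.10$ & 286 & 0.758 & 407 & 0.241 & 1280\\
$a_2\to\rho\pi$ & $75.0\pm4.5$ & 416 & 0.667 & 9030 & 0.293 & 20500\\
$a_2\to\eta\pi$ & $15.5\pm1.5$ & 535 & 0.581 & 609 & 0.321 & 1100\\
$f_2\to\pi\pi$ & $155.8\pm5.5$ & 622 & 0.500 & 3350 & 0.319 & 5250\\ \hline
\end{tabular}
\end{center}

\end{document}
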